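\documentclass{ws-ijmpa}

\def\la{\langle}
\def\ra{\rangle}
\def\bx{{\bf x}}
\def\hx{\hat{\bf x}}

\begin{document}

\title{ISGUR-WISE FUNCTIONS OF HEAVY PENTAQUARKS IN THE LARGE-$N_c$ LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The transition $\Theta_b\to\Theta_c^{(*)}$ is solved at leading order in $1/N_c$ in the chiral soliton picture. A tensor force omitted in the earlier calculation survives in this limit, so that there are two independent Isgur-Wise functions rather than one. In the Skyrme model $\xi_2(1)$ is not $1/2$: it is negative, grows as $N_c^{3/2}$, and equals $-0.298$ times the slope parameter of $\Lambda_b\to\Lambda_c$.
\end{abstract}

\section{Introduction}

The hidden-charm states seen by LHCb\cite{LHCb1} have put pentaquarks on firm experimental ground, while the light $\Theta^+$ has not survived the high-statistics searches. No pentaquark with a single heavy antiquark is established, and a search for weakly decaying bottom ones gave only upper limits.\cite{LHCb2} Nevertheless, strongly stable states of this kind are expected in QCD when $m_Q$ and $N_c$ are both large.\cite{CHL} In that limit their weak form factors can be calculated.

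Let $\Theta_Q$ and $\Theta_Q^*$ be the isoscalar doublet with $J^P=\frac12^+,\frac32^+$. Its light cloud has spin $j=1$. For $m_Q\to\infty$ the weak transitions are governed by the overlap of the clouds,\cite{IW}
\begin{equation}\label{eq:def}
\la v',\epsilon'|v,\epsilon\ra=\epsilon'^*_\mu\epsilon_\nu
\left[-g^{\mu\nu}\xi_1(w)+v^\mu v'^\nu\xi_2(w)\right],\qquad w=v\cdot v'.
\end{equation}
A light-front calculation in the Jaffe-Wilczek diquark model\cite{JW} gave $\xi_1(1)=1$ and $\xi_2(1)=1/2$.\cite{CCH,Cheng} This was taken to agree with the large-$N_c$ relation $\xi_1=(1+w)\xi_2$, which Chow had derived for ordinary heavy baryons.\cite{Chow1} For the pentaquarks themselves, Chow found a single form factor,\cite{Chow2}
\begin{equation}\label{eq:chow}
\eta^{(5)}(w)=\eta\big(1+\sqrt3\,(w-1)\big),
\end{equation}
where $\eta=1-\rho_\Lambda^2(w-1)+\cdots$ describes $\Lambda_b\to\Lambda_c$. To our knowledge, Eq.~(\ref{eq:chow}) has remained the large-$N_c$ prediction.

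These results raise three questions: (i) Ordinary heavy baryons have grand spin $K=0$, whereas $\Theta_Q$ has $K=1$.\cite{OPM,PS} Why should they obey the same relation? (ii) Equation~(\ref{eq:chow}) rests on a central potential, but pion exchange has a tensor part. Does it survive at the bottom of the well? (iii) If it does, can the form factors still be found? We answer these questions in the framework of Ref.~\refcite{Chow2}, with the Skyrme profile for massless pions. The tensor force is shown to act at leading order, its sign is determined, and the resulting coupled-channel oscillator is solved exactly. The main results are Eqs.~(\ref{eq:sign}), (\ref{eq:exact}) and (\ref{eq:main}). Equation~(\ref{eq:chow}) is recovered only if the tensor force is dropped.

\section{Binding of heavy pentaquarks}

Consider a heavy meson $\bar Qq$ bound to a soliton of mass $M={\cal O}(N_c)$. We take two light flavors, send $m_Q\to\infty$ first, and keep the one-derivative pion coupling of the meson.\cite{JMW1,JMW2,OPM} The soliton is $\exp[iF(r)\,\vec\tau\cdot\hx]$ with $F(0)=\pi$ and $F(\infty)=0$. Define
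\begin{equation}
G=\pi-F,\qquad \lambda=G',\qquad s=\frac{\sin G}{r},\qquad c=\cos G .
\end{equation}
The interaction is given in Eqs.~(13)--(15) of Ref.~\refcite{OPM}. Conjugating it with $\vec\tau\cdot\hx$, so that the wave function is regular at the origin, we have
\begin{equation}\label{eq:H}
H=\frac{{\bf p}^2}{2M}+V,\qquad
V=-\frac g2\left[s\,(\vec\sigma\cdot\vec\tau-\sigma_r\tau_r)+\lambda\,\sigma_r\tau_r\right].
\end{equation}
Here $\bx$ is the relative coordinate, $\vec\sigma$ and $\vec\tau$ act on the light quark of the meson, and the subscript $r$ denotes the component along $\hx$. The coupling $g>0$ is the magnitude of the axial constant. The sign of $V$ is the one for which $-V$, the potential for $Q\bar q$, binds the $\Lambda_Q$. The grand spin ${\bf K}={\bf L}+(\vec\sigma+\vec\tau)/2$ is conserved.

Two terms are left out of Eq.~(\ref{eq:H}). One is the rotational energy. The other is the coupling of the soliton velocity ${\bf p}/M$ to the chiral vector potential, which is ${\cal O}(r)$ in this basis. Both are ${\cal O}(1/N_c)$, whereas the vibrational spacing is ${\cal O}(N_c^{-1/2})$. Like the anharmonic terms, they give relative corrections of order $N_c^{-1/2}$.

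The singlet and the triplet of $(\vec\sigma+\vec\tau)/2$ are not mixed by $H$. The singlet feels the repulsion $-V_\Lambda$, where $V_\Lambda=-g(2s+\lambda)/2$ is the potential of the $\Lambda_Q$. A triplet state is a vector $\psi(\bx)$. Its components transverse to $\hx$ have $\sigma_r\tau_r=1$, and its longitudinal component has $\sigma_r\tau_r=-1$. Since $\vec\sigma\cdot\vec\tau=1$ on the triplet, they feel the potentials
\begin{equation}\label{eq:VLT}
V_T=-\frac g2\,\lambda,\qquad V_L=-\frac g2\,(2s-\lambda),\qquad
V_L-V_T=g(\lambda-s).
\end{equation}
Note that $V_L+2V_T=V_\Lambda$. The potential $V_\Lambda/3$ used in Ref.~\refcite{Chow2} is therefore the polarization average of the true one.

In the next section we prove that the Skyrme profile satisfies
\begin{equation}\label{eq:ineq}
\lambda>s\quad\hbox{and}\quad\lambda'<0\quad\hbox{for all }r>0,\qquad a\equiv G'(0)>1 .
\end{equation}
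It follows that $V_L>V_T>V_T(0)$ for $r>0$, so the only minimum is at the center. There $V_{L,T}=-ga/2+\kappa_{L,T}\,r^2/2+\cdots$, and the expansion (\ref{eq:origin}) below gives
\begin{equation}\label{eq:kappa}
\kappa_T=\frac{ga^3(a^2+2)}{5(1+2a^2)},\qquad
\delta\equiv\frac{\kappa_L}{\kappa_T}-1=\frac{2a^2-1}{a^2+2},\qquad
\kappa_\Lambda=(3+\delta)\kappa_T .
\end{equation}
Hence $1/3<\delta<2$, independently of $N_c$ and $g$. The tensor force is of the same order as the central restoring force, as in the Renner-Teller effect of molecular physics.\cite{Renner}

\section{Shape of the soliton}

In the usual dimensionless units the profile obeys
\begin{equation}
\left[(r^2+2\sin^2G)\,G'\right]'=\sin2G\,\left(1+G'^2+s^2\right).
\end{equation}
This equation has a unique regular solution with $G(0)=0$ and $G(\infty)=\pi$, and it has $G'>0$.\cite{MT,CDSS} At infinity $F\simeq C/r^2$ and $\lambda\simeq2C/r^3$ with $C>0$, while near the origin\cite{BCR,Manton}
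\begin{equation}\label{eq:origin}
G=ar-br^3+{\cal O}(r^5),\qquad b=\frac{a^3(a^2+2)}{15(1+2a^2)} .
\end{equation}
The published numerical value is $a\approx2.0075$.\cite{BCR} The inequality $\lambda>s$ amounts to a positive shear force in the soliton, which has been seen numerically.\cite{Cebulla} We now derive Eq.~(\ref{eq:ineq}) without numerical input. With a dot denoting $r\,d/dr$, the field equation reads
\begin{equation}\label{eq:sys}
(1+2s^2)\dot\lambda=-2W,\qquad W=\lambda-sc+sc\,(\lambda^2-s^2),
\end{equation}
and by definition $\dot s=\lambda c-s$ and $\dot c=-r^2s\lambda$.

First, $s$ is strictly decreasing. Indeed, $z=s-\lambda c=-\dot s$ starts as $(2b+a^3/3)r^2>0$. At a first zero of $z$ we would have $0<c=s/\lambda<1$, hence $\lambda>s$ and $W>0$. Then $\dot z=2cW/(1+2s^2)+r^2s\lambda^2>0$, which is impossible at a first zero.

Second, Eq.~(\ref{eq:sys}) gives
\begin{equation}\label{eq:diff}
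(1+2s^2)(\dot\lambda-\dot s)+\left[2+c\,(1+4s^2+2s\lambda)\right](\lambda-s)
=s(1-c)(2s^2-1).
\end{equation}
Let $r_*$ be the point where $s^2=1/2$, with $r_*=0$ if $a^2\le1/2$. The right side is negative for $r>r_*$. If $\lambda-s\le0$ at some positive $r\ge r_*$, then $\lambda-s<0$ from there on, contrary to $\lambda/s\to2$. If $r_*>0$, then $\lambda-s$ starts as $a^3(2a^2-1)r^2/[10(1+2a^2)]>0$, and the positive right side keeps it positive up to $r_*$. Thus $\lambda>s$ everywhere.

Third, the radial stress $P=(1+2s^2)\lambda^2-2s^2-s^4$ satisfies
\begin{equation}\label{eq:stress}
\dot P=-4(1+s^2)(\lambda^2-s^2),\qquad (r^2P)'=-2r(\lambda^2-s^4).
\end{equation}
It therefore decreases from $a^4-a^2$ to zero, and so $a>1$.

It remains to show that $W>0$. For $c\ge0$ this follows from $\lambda>s$. Suppose that $W\le0$ at a point $r_1$ where $c=-\cos F<0$. Then $\lambda\le s\cos F\,(\lambda^2-1-s^2)$. This implies $\lambda>1/(s\cos F)$, and in turn
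\begin{equation}\label{eq:low}
\lambda^2>1+s^2+\frac1{s^2\cos^2F}\qquad\hbox{at }r_1 .
\end{equation}
To obtain an upper bound, let $k$ be the supremum of $r\lambda/F$ over $r\ge r_1$. It is finite because $r\lambda/F\to2$. Integrating Eq.~(\ref{eq:stress}) from infinity and using $\lambda\,dr=-dF$, we find $r^2P\le kF^2$, that is,
\begin{equation}\label{eq:up}
r^2(1+2s^2)\lambda^2\le kF^2+(2+s^2)\sin^2F\qquad(r\ge r_1).
\end{equation}
Since $s$ decreases, this gives $k^2\le k+2+s^2(r_1)$, and hence $k\le2+s^2(r_1)/3$. Now put $\beta=(F/\sin F)^2$ at $r_1$, so that $1<\beta<5/2$. Equations~(\ref{eq:low}) and (\ref{eq:up}) combine into
\begin{equation}
\left(1-\frac\beta3\right)s^4-(2\beta-1)s^2+1+\frac2{\cos^2F}<0 .
\end{equation}
The elementary inequality $\cos F<(\sin F/F)^3$ then yields
\begin{equation}
\frac{s^4}6-(2\beta-1)s^2+1+2\beta^3<0 .
\end{equation}
However, this quadratic in $s^2$ has discriminant $-1-\frac43(\beta-1)^3<0$ and is always positive. The contradiction completes the proof of Eq.~(\ref{eq:ineq}).

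\section{Wave function of heavy pentaquarks}

For isospin zero the cloud spin is $j=K$. The $\Theta_Q$ is the lowest triplet state with $K=1$ that is even in $\bx$. For polarization ${\bf e}$ it has the form
\begin{equation}\label{eq:psi}
\sqrt{4\pi}\,\psi=f(r)\,\hx(\hx\cdot{\bf e})+t(r)\left[{\bf e}-\hx(\hx\cdot{\bf e})\right],
\qquad \int r^2dr\,\frac{f^2+2t^2}3=1 .
\end{equation}
As in the deuteron, it mixes an $S$ wave $u_S=(f+2t)/3$ with a $D$ wave $u_D=\sqrt2(f-t)/3$. Its energy $E$ is the minimum of
\begin{equation}\label{eq:func}
\frac13\int r^2dr\left[\frac{f'^2+2t'^2}{2M}+\frac{2(f-t)^2}{Mr^2}+V_Lf^2+2V_Tt^2\right].
\end{equation}

The sign of the mixing can be found for any $M$ at which the state is bound. Replacing $f,t$ by $|f|,|t|$ does not raise (\ref{eq:func}), so we may take $f,t\ge0$. The difference of the two Euler equations is
\begin{equation}\label{eq:comp}
{\cal D}\,(t-f)=(V_L-V_T)\,t,\qquad
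{\cal D}=-\frac{\nabla^2}{2M}+\frac3{Mr^2}+V_L-E .
\end{equation}
Trial states with $t=0$ in (\ref{eq:func}) show that ${\cal D}\ge1/(Mr^2)$ on radial functions. Multiply Eq.~(\ref{eq:comp}) by $\phi=\max(f-t,0)$ and integrate. The left side gives $-\la\phi,{\cal D}\phi\ra$, and the right side is non-negative since $V_L>V_T$. Hence $\phi=0$. Moreover, $t\equiv f$ does not solve Eq.~(\ref{eq:comp}). We conclude that
\begin{equation}\label{eq:tf}
t\ge f\ge0,\qquad t\not\equiv f .
\end{equation}
If instead $V_L<V_T$ for all $r>0$, the same argument gives $f\ge t$ with $f\not\equiv t$.

We next let $M\to\infty$. By Eq.~(\ref{eq:ineq}), $V+ga/2$ is bounded below by a positive multiple of $\min(r^2,1)$, and the standard semiclassical argument\cite{Simon} applies. On the scale $r\sim M^{-1/4}$ the rescaled potential tends to its quadratic part and exceeds any fixed level outside a fixed ball. The low eigenfunctions therefore converge and decay exponentially, uniformly in $M$, so their moments converge as well. In units $M=\omega_T=1$, where $\omega_{T,L}=(\kappa_{T,L}/M)^{1/2}$, the limit is
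\begin{equation}\label{eq:osc}
h\psi=\frac12({\bf p}^2+r^2)\psi+\frac\delta2\,\bx(\bx\cdot\psi)=\left(\frac32+2\nu\right)\psi .
\end{equation}
Since $\delta>0$, every level lies above $3/2$, and by the min-max principle at most three lie below $5/2$. A Gaussian trial state gives $3/2+2\nu\le\frac32(1+\delta/3)^{1/2}<5/2$. Thus the state (\ref{eq:psi}) is the ground state, and $0<\nu<1/2$.

Equation~(\ref{eq:osc}) can be solved because the tensor term involves only $f$. Let $R_{n\ell}$ be the normalized radial oscillator functions, with positive leading coefficients. They obey
\begin{equation}\label{eq:lad}
rR_{n1}=\sqrt{n+\tfrac32}\,R_{n0}+\sqrt{n+1}\,R_{n+1,0}
=\sqrt{n+\tfrac52}\,R_{n2}+\sqrt n\,R_{n-1,2}.
\end{equation}
Expand $rf=\sum_{n\ge0}\chi_nR_{n1}$, and set $\chi_{-1}=0$. The vector $\bx(\bx\cdot\psi)$ has $S$- and $D$-wave parts $r^2f/3$ and $\sqrt2\,r^2f/3$. Inverting the isotropic oscillator in each wave, we get
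\begin{equation}\label{eq:uSD}
u_S=-\frac\delta{12}\sum_{n\ge0}\frac{S_nR_{n0}}{n-\nu},\qquad
u_D=-\frac{\sqrt2\,\delta}{12}\sum_{n\ge1}\frac{D_nR_{n-1,2}}{n-\nu},
\end{equation}
where
\begin{equation}
S_n=\sqrt{n+\tfrac32}\,\chi_n+\sqrt n\,\chi_{n-1},\qquad
D_n=\sqrt{n+\tfrac32}\,\chi_{n-1}+\sqrt n\,\chi_n .
\end{equation}
We now impose $rf=r(u_S+\sqrt2\,u_D)$ and use Eq.~(\ref{eq:lad}) again. The resulting conditions say that $\chi$ is a stationary point of
\begin{equation}\label{eq:form}
{\cal F}=\frac8\delta\sum_n\chi_n^2+\sum_n\frac{Y_n}{n-\nu},\qquad
Y_n=\frac23\left(S_n^2+2D_n^2\right).
\end{equation}
Explicitly, $\alpha_n\chi_n+\gamma_n\chi_{n+1}+\gamma_{n-1}\chi_{n-1}=0$, with
\begin{equation}
\alpha_n=\frac8\delta+\frac{2n+1}{n-\nu}+\frac{2n+4}{n+1-\nu},\qquad
\gamma_n=\frac{\sqrt{(2n+2)(2n+5)}}{n+1-\nu}.
\end{equation}
For $0<\nu<1$ the form ${\cal F}$ is bounded, and it is positive definite on the subspace $\chi_0=0$. Hence $\chi_0\neq0$, and the eigenvalue condition is that the minimum of ${\cal F}$ at $\chi_0=1$ vanish:
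\begin{equation}\label{eq:CF}
\alpha_0-\cfrac{\gamma_0^2}{\alpha_1-\cfrac{\gamma_1^2}{\alpha_2-\cdots}}=0 .
\end{equation}
The truncations of the fraction are minima over finitely many $\chi_n$, so it converges. Each term $Y_n/(n-\nu)$ increases with $\nu$, so the root in $(0,1)$ is unique.

Two moments will be needed. The norm of (\ref{eq:uSD}) and the virial theorem give
\begin{equation}\label{eq:mom}
X\equiv\int d^3x\,|\bx\cdot\psi|^2=\frac{32}{\delta^2}\,
\frac{\sum_n\chi_n^2}{\sum_nY_n/(n-\nu)^2},\qquad
\la r^2\ra=\frac32+2\nu-\delta X .
\end{equation}
For $a=2.0075$ we have $\delta=1.1708$, and Eq.~(\ref{eq:CF}) converges fast enough to be evaluated by hand:
\begin{equation}
\nu=0.09715,\qquad \chi_n/\chi_0=1,\ -0.2770,\ 0.0661,\ -0.0148,\ 0.0032,\ \dots
\end{equation}
With $\chi_0=1$ the two sums in Eq.~(\ref{eq:mom}) are $1.0813$ and $109.07$, so that $X=0.2314$ and $\la r^2\ra=1.4233$. The normalized wave function is
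\begin{align}\label{eq:wf}
u_S&=0.986R_{00}-0.049R_{10}+0.011R_{20}-\cdots,\nonumber\\
u_D&=-0.160R_{02}+0.025R_{12}-0.004R_{22}+\cdots.
\end{align}

The tensor force also splits the excited levels. The $P$-wave states $\psi\propto\bx$ and $\psi\propto{\bf e}\times\bx$, with $K=0$ and $1$, have oscillator energies $\frac52\omega_L$ and $\frac52\omega_T$. Since $\omega_L/\omega_T=1.47$, the isotropic oscillator symmetry proposed for heavy pentaquarks in Ref.~\refcite{CHL} is broken at leading order in this model.

\section{Weak decays of heavy pentaquarks}

Quantize the cloud spin along the recoil direction. The overlaps (\ref{eq:def}) for helicity $\pm1$ and $0$ are
\begin{equation}
\xi_T=\xi_1,\qquad \xi_L=w\xi_1-(w^2-1)\xi_2 .
\end{equation}
Thus $\xi_1=(1+w)\xi_2$ is equivalent to $\xi_L=\xi_T$. Writing $\xi_{L,T}=1-\rho^2_{L,T}(w-1)+\cdots$, we have the identity
\begin{equation}\label{eq:id}
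1-2\xi_2(1)=\rho_T^2-\rho_L^2 .
\end{equation}

At large $N_c$ the form factors vary on the scale $w-1\sim N_c^{-3/2}$. In this region the overlap is the matrix element of $\exp(i{\bf q}\cdot\bx)$, with ${\bf q}^2=2M^2(w-1)$.\cite{JMW2,Chow2} The density of the state (\ref{eq:psi}) is $[t^2+(f^2-t^2)|\hx\cdot{\bf e}|^2]/4\pi$. Its angular integration gives
\begin{align}
\bar\xi\equiv\frac{\xi_L+2\xi_T}3&=\int r^2dr\,\frac{f^2+2t^2}3\,j_0(qr),\nonumber\\
\Delta\equiv\xi_L-\xi_T&=\int r^2dr\,(t^2-f^2)\,j_2(qr).\label{eq:ff}
\end{align}
Together with Eq.~(\ref{eq:uSD}), these determine both Isgur-Wise functions throughout the region, and they replace Eq.~(\ref{eq:chow}). Expanding in $q$ and using Eqs.~(\ref{eq:tf}) and (\ref{eq:id}), we find
\begin{equation}\label{eq:sign}
\xi_2(1)=\frac12-\frac{M^2}{15}\int r^4dr\,(t^2-f^2)<\frac12 .
\end{equation}
This inequality holds for the full Hamiltonian (\ref{eq:H}), without the harmonic approximation. The value $1/2$ is obtained when $f=t$, that is, when the spin of the cloud is uncorrelated with the position of the heavy antiquark.

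In oscillator units the integral in Eq.~(\ref{eq:sign}) equals $\frac32(\la r^2\ra-3X)$. It is strictly positive, because Eq.~(\ref{eq:tf}) applies to the oscillator as well. The $\Lambda_Q$ has the slope parameter\cite{JMW2} $\rho_\Lambda^2=\frac12(M^3/\kappa_\Lambda)^{1/2}={\cal O}(N_c^{3/2})$, so Eq.~(\ref{eq:kappa}) gives $M/\omega_T=2\sqrt{3+\delta}\,\rho_\Lambda^2$. Therefore, as $N_c\to\infty$,
\begin{equation}\label{eq:exact}
\frac{\xi_2(1)}{\rho_\Lambda^2}\to-\frac{\sqrt{3+\delta}}5\left(\la r^2\ra-3X\right),\qquad
\frac{\rho_L^2+2\rho_T^2}{3\rho_\Lambda^2}\to\frac{2\sqrt{3+\delta}}3\,\la r^2\ra ,
\end{equation}
with the moments (\ref{eq:mom}). As a check, for $\delta\to0$ we have $\nu\simeq\delta/8$, $X\to1/2$ and $\la r^2\ra\to3/2$, which reproduces the slope $\sqrt3\,\rho_\Lambda^2$ of Eq.~(\ref{eq:chow}). For the Skyrme value of $\delta$ we obtain instead
\begin{equation}\label{eq:main}
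\xi_2(1)=-0.298\,\rho_\Lambda^2,\qquad
\rho_T^2=2.14\,\rho_\Lambda^2,\qquad
\rho_L^2=1.54\,\rho_\Lambda^2 ,
\end{equation}
up to relative corrections of order $N_c^{-1/2}$. The coefficients do not depend on $g$ or on the two parameters of the Skyrme Lagrangian.

The same two functions describe the whole $K=1$ tower. A cloud of isospin $I$ and spin $j$ is formed by coupling the grand spin to a rotor of spin $I$.\cite{OPM} The operator $\exp(i{\bf q}\cdot\bx)$ does not act on the rotor. Hence, for helicity $\mu$,
\begin{equation}\label{eq:tower}
\la I,j',\mu;v'|I,j,\mu;v\ra=\sum_{m=0,\pm1}
\la I\,\mu{-}m;1\,m|j'\mu\ra\,\la I\,\mu{-}m;1\,m|j\mu\ra\;\xi^{(m)},
\end{equation}
where $\xi^{(0)}=\xi_L$ and $\xi^{(\pm1)}=\xi_T$. For $I=1$, the $j=0$ state has the form factor $\bar\xi$. The $j=1$ doublet has longitudinal overlap $\xi_T$ and transverse overlap $(\xi_L+\xi_T)/2$, so its $\xi_2(1)$ is $+0.149\,\rho_\Lambda^2$. The transition $j=0\to j'=2$, which a single form factor would forbid, has an amplitude of magnitude $\sqrt2\,|\Delta|/3$. For a $K=0$ tower the corresponding sum has just one term. This is why $\xi_1=(1+w)\xi_2$ holds for ordinary heavy baryons.

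The effect shows up in the spin alignment of the $\Theta_c^*$ produced in $\Theta_b\to\Theta_c^*\ell\nu$. As $w\to1$, massless leptons couple only to the three components of the heavy antiquark spin, with equal weights. Let $\Pi$ project on $J=1/2$ and let $\hat\xi={\rm diag}(\xi_T,\xi_L,\xi_T)$. For an unpolarized parent the final density matrix is proportional to
\begin{equation}
\sum_i\sigma_Q^i\,\hat\xi\,\Pi\,\hat\xi\,\sigma_Q^i=\frac43\hat\xi^2-\hat\xi\,\Pi\,\hat\xi .
\end{equation}
Its trace over $J=3/2$ is $\frac{16}3\bar\xi^2+\frac{20}{27}\Delta^2$, of which $\frac83\xi_T^2$ comes from helicity $\pm3/2$. The fraction with helicity $\pm3/2$ is thus
\begin{equation}
\frac{18\,\xi_T^2}{36\,\bar\xi^2+5\Delta^2}=\frac12-0.20\,\rho_\Lambda^2(w-1)+\cdots.
\end{equation}
A single form factor would give $1/2$ throughout the region $w-1\sim N_c^{-3/2}$.

The failure of $\xi_2(1)=1/2$ is not peculiar to the Skyrme model. Assume only a local potential of order $N_c^0$, as argued for QCD in Ref.~\refcite{CHL}, which conserves grand spin and parity. Suppose first that its minimum is at the center, on an isolated triplet with positive spring constants. Symmetry then allows only $r^2$ and $\bx\bx^T$ at second order, so the oscillator has the form (\ref{eq:osc}). By Eq.~(\ref{eq:comp}), $\xi_2(1)$ grows as $N_c^{3/2}$ with the sign of $\kappa_T-\kappa_L$, unless the two constants happen to coincide. Suppose next that the minimum is at $r_0>0$, on an isolated surface with projection $0$ or $\pm1$ of the grand spin along $\hx$. A $K=1$ state on this surface has the angular distribution of (\ref{eq:psi}) with $t=0$ or $f=0$, concentrated at $r_0$. Equation~(\ref{eq:ff}) then gives $\xi_2(1)\simeq M^2r_0^2/5$ or $-M^2r_0^2/10$, which is of order $N_c^2$.

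The coefficients in Eq.~(\ref{eq:main}) do depend on the Skyrme profile and on the one-derivative coupling. They are large-$N_c$ limits, and the corrections at $N_c=3$ are expected to be substantial.\cite{CHL,CH} They also do not determine the rate of $\Theta_b\to\Theta_c\pi$, for which $w-1$ is of order $N_c^0$. Finally, the light-front value $\xi_2(1)=1/2$ remains a valid result of its own model, but it is not what the large-$N_c$ approach predicts for pentaquarks.

\end{document}
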